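\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,esint}
\usepackage{a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\er}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\title[G-N inequality via balanced partitions]{Gagliardo--Nirenberg inequality via balanced partitions of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Le\'snik, Roskovec and Soudsk\'y that the Gagliardo--Nirenberg inequality holds for all rearrangement invariant Banach function spaces. Each line in the direction of differentiation is cut into consecutive intervals by Nirenberg's balancing rule, applied to $L^1$ means. Averaging over these intervals is a contraction of $L^1$ and $L^\infty$, and it controls all intermediate derivatives at once. No smoothing, covering lemma or induction on the order is needed. A variant of the argument gives a pointwise estimate by averages over disjoint sets for derivatives of all orders.
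\end{abstract}

\maketitle
\footnotetext[0]{2020 \textit{Mathematics Subject Classification}: 46E35, 46E30, 26D10}
\footnotetext[0]{\textit{Key words and phrases}: Gagliardo--Nirenberg inequality, rearrangement invariant spaces, Calder\'on--Lozanovskii spaces, averaging operators}

\section{Introduction}

The inequality of Gagliardo \cite{Gag} and Nirenberg \cite{Ni} bounds an intermediate derivative by the function itself and a derivative of higher order:
\[
\|\nabla^j u\|_Z\leq C\|\nabla^k u\|_X^{\frac jk}\|u\|_Y^{1-\frac jk},\qquad 1\leq j<k.
\]
Here $\|\nabla^m u\|_X$ is the norm in $X$ of $|\nabla^m u|:=\sum_{|\alpha|=m}|\partial^\alpha u|$. Originally $X,Y,Z$ were Lebesgue spaces. This note concerns rearrangement invariant (r.i.) Banach function spaces, for which the natural target is the Calder\'on--Lozanovskii space $Z=X^{j/k}Y^{1-j/k}$; see \cite{LRS23,HLYY} for its optimality.

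The first results in this setting \cite{FFRS19,LRS23} were based on the estimate
\[
|\nabla^j u|\leq C(M|\nabla^k u|)^{\frac jk}(Mu)^{1-\frac jk}
\]
of Ka{\l}amajska \cite{Kal} and of Maz'ya and Shaposhnikova \cite{MS}. They therefore required the maximal operator $M$ to be bounded on $X$ and $Y$. Le\'snik, Roskovec and Soudsk\'y removed this requirement in \cite[Theorem 1.1]{LRS25}, and our aim is a simpler proof of their theorem.

\begin{Theorem}[Le\'snik--Roskovec--Soudsk\'y]\label{MT}
Fix integers $1\leq j<k$. Let $X,Y$ be r.i. Banach function spaces over $\er^n$ and put $Z=X^{j/k}Y^{1-j/k}$. Then every $u\in W^{k,1}_{\loc}(\er^n)$ satisfies
\begin{equation}\label{pure}
\Bigl\|\frac{\partial^j u}{\partial x_i^j}\Bigr\|_Z\leq C_a\Bigl\|\frac{\partial^k u}{\partial x_i^k}\Bigr\|_X^{\frac jk}\|u\|_Y^{1-\frac jk},\qquad 1\leq i\leq n,
\end{equation}
and
\begin{equation}\label{full}
\|\nabla^j u\|_Z\leq C_b\|\nabla^k u\|_X^{\frac jk}\|u\|_Y^{1-\frac jk}.
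\end{equation}
Apart from the fixed orders $j$ and $k$, the constant $C_a$ is absolute and $C_b$ depends only on $n$.
\end{Theorem}

As usual, a right-hand side is read as $+\infty$ when one of its norms is infinite.

The key idea of \cite{LRS25}, which we keep, is to replace $M$ by an averaging operator that depends on $u$ and is bounded on $L^1$ and $L^\infty$. There the operator is built for $j=1$, $k=2$ and smooth $u$. Intervals are attached to the dyadic level sets of the first derivative and thickened to open sets of bounded overlap by means of uniform continuity. An exhaustion, a mollification and a double induction on $(j,k)$ then give the theorem. Hor\'ak, Soudsk\'y and \v Sim\r unkov\'a \cite{HSS} extended this construction to $k=j+1$. Short proofs for $k=2$ in Lebesgue and weighted Lebesgue spaces were recently given by Castro \cite{Cas}. We know of no other proof of Theorem \ref{MT} in full generality.

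Our second ingredient goes back to Nirenberg \cite[pp.~129--131]{Ni} (see also \cite[Lemmas 3.2 and 3.3]{FFRS21}). He covers an interval by successive subintervals, extending them until the two terms of a local additive estimate become equal. His terms are the Lebesgue norms appearing in the inequality, which ties the argument to Lebesgue spaces. We observe that one can balance the $L^1$ means instead, whatever $X$ and $Y$ are. That is, we cut each line into intervals $I$ on which, up to a small perturbation,
\[
|I|^k\fint_I|u^{(k)}|=\fint_I|u|,\qquad\text{where }\fint_I:=\frac1{|I|}\int_I.
\]
This condition does not involve $j$, and it makes the local estimate multiplicative. Moreover, the intervals need not be thickened, because averaging along each line separately is already a contraction of $L^1(\er^n)$ and $L^\infty(\er^n)$. We obtain the following estimate, in which $\partial_\xi=\xi\cdot\nabla$ and $C_k$ depends only on $k$.

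\begin{Theorem}\label{crux}
Let $k\geq2$, let $u\in W^{k,1}_{\loc}\cap(L^1+L^\infty)(\er^n)$ and let $\xi\in\er^n$ be a unit vector. For every bounded continuous function $\omega>0$ on $\er^n$ there is a linear operator $T$, defined on $L^1_{\loc}(\er^n)$ and of norm at most $1$ on both $L^1$ and $L^\infty$, such that for all $1\leq j<k$
\begin{equation}\label{pointwise}
|\partial_\xi^j u|\leq 2C_k\bigl(T(|\partial_\xi^k u|+\omega)\bigr)^{\frac jk}\bigl(T(|u|+\omega)\bigr)^{1-\frac jk}\quad\text{a.e.}
\end{equation}
\end{Theorem}

Theorem \ref{MT} follows by taking norms and letting $\omega$ tend to zero.

Section \ref{domsection} proves Theorem \ref{crux}, and Section \ref{GNsection} deduces Theorem \ref{MT}. These two sections contain the whole proof. Section \ref{sparsesection} is a supplement, in which the same method recovers the pointwise estimates of \cite{LRS25,HSS} and extends them to all orders. Section \ref{comments} collects a few comments.

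\section{Domination by averages over segments}\label{domsection}

We begin on the real line, where functions in $W^{k,1}_{\loc}$ are identified with their $\mathcal C^{k-1}$ representatives. The first lemma is the classical local estimate.

\begin{Lemma}\label{local}
There is a constant $C_k$ such that for every compact interval $I$, every $v\in W^{k,1}(I)$ and all $0\leq j<k$,
\[
\max_I|v^{(j)}|\leq C_k\Bigl(|I|^{k-j}\fint_I|v^{(k)}|+|I|^{-j}\fint_I|v|\Bigr).
\]
\end{Lemma}

\begin{proof}
By scaling we may take $I=[0,1]$. Let $p$ be the Taylor polynomial of $v$ at $0$ of order $k-1$. Repeated integration gives $\|(v-p)^{(m)}\|_\infty\leq\|v^{(k)}\|_1$ for $0\leq m<k$. The polynomials of degree less than $k$ form a finite-dimensional space, so
\[
\|p^{(j)}\|_\infty\leq c_k\|p\|_1\leq c_k\bigl(\|v\|_1+\|v^{(k)}\|_1\bigr).
\]
Hence $C_k=c_k+1$ works.
\end{proof}

The second lemma provides the partition.

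\begin{Lemma}\label{partition}
Let $k\geq 2$, $f\in L^1_{\loc}(\er)$ and $g\in(L^1+L^\infty)(\er)$. Suppose that $f,g\geq\omega$ for some continuous $\omega>0$. Then $\er$ can be partitioned into bounded intervals $I_m=[t_m,t_{m+1})$, $m\in\mathbb Z$, such that
\begin{equation}\label{balance}
|I_m|^k\int_{I_m}f=\int_{I_m}g.
\end{equation}
\end{Lemma}

\begin{proof}
For $a\in\er$ and $r>0$ put
\begin{equation}\label{rule}
D(a,r)=r^k\int_a^{a+r}f-\int_a^{a+r}g,\qquad
\rho(a)=\inf\{r\in\mathbb Q: r>0,\ D(a,r)>0\}.
\end{equation}
As $r\to\infty$, the first term of $D$ is at least $r^k\int_a^{a+1}\omega$, while the second is $O(r)$. Thus $\rho(a)<\infty$. For $|a|\leq R$ and $r\leq1$ we have
\[
D(a,r)\leq r^k\int_{-R}^{R+1}f-r\min_{[-R,R+1]}\omega,
\]
which is negative for small $r$. Thus $\rho$ is bounded away from zero on bounded sets. Since $D$ is continuous in $r$, it follows that $D(a,\rho(a))=0$.

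Set $t_0=0$ and $t_{m+1}=t_m+\rho(t_m)$ for $m\geq0$. Then \eqref{balance} holds, and $t_m\to\infty$ by the lower bound on $\rho$. The points $t_{-1},t_{-2},\dots$ are obtained by applying the same rule to $f(-t)$ and $g(-t)$ and reflecting.
\end{proof}

In $\er^n$ we apply this rule on every line.

\begin{proof}[Proof of Theorem \ref{crux}]
Orthogonal maps preserve Lebesgue measure, so we may assume that $\xi=e_1$. Write $x=(t,y)\in\er\times\er^{n-1}$, choose Borel representatives of all functions, and put
\[
f=|\partial_1^k u|+\omega,\qquad g=|u|+\omega.
\]
We discard a Borel null set of $y$'s so that, for all remaining $y$, the function $u(\cdot,y)$ lies in $W^{k,1}_{\loc}\cap(L^1+L^\infty)(\er)$ and has derivatives $\partial_1^j u(\cdot,y)$, $j\leq k$. This is possible by Fubini's theorem and the absolute continuity of Sobolev functions on lines \cite[Section 4.9.2]{EG}.

Let $I_m(y)=[t_m(y),t_{m+1}(y))$ be the intervals constructed in Lemma \ref{partition} for $f(\cdot,y)$ and $g(\cdot,y)$. For fixed $r$, the quantity $D$ in \eqref{rule} is a Borel function of $(a,y)$ by Fubini's theorem. So is $\rho$, since the infimum runs over a countable set. Hence each $t_m$ is a Borel function of $y$, and
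\[
T\varphi(t,y):=\fint_{I_m(y)}\varphi(s,y)\,ds\qquad\text{for }t\in I_m(y)
\]
is measurable for every $\varphi\in L^1_{\loc}(\er^n)$. Clearly $\|T\varphi\|_\infty\leq\|\varphi\|_\infty$. Also $\int|T\varphi|\,dt\leq\int|\varphi|\,dt$ on almost every line, so $\|T\varphi\|_1\leq\|\varphi\|_1$.

On the segment $I=I_m(y)$, condition \eqref{balance} says that $|I|=(Tg/Tf)^{1/k}$. Lemma \ref{local} therefore gives, almost everywhere on this segment,
\[
|\partial_1^j u|\leq C_k\bigl(|I|^{k-j}\,Tf+|I|^{-j}\,Tg\bigr)=2C_k(Tf)^{\frac jk}(Tg)^{1-\frac jk}.\qedhere
\]
\end{proof}

\section{Gagliardo--Nirenberg inequality}\label{GNsection}

R.i. Banach function spaces are understood as in \cite{BS}. We need two standard facts about such a space $X$ over $\er^n$. First, $L^1\cap L^\infty\subset X\subset L^1+L^\infty$ \cite[Chapter 2, Theorem 6.6]{BS}. Second, a linear operator of norm at most $1$ on both $L^1$ and $L^\infty$ has norm at most $1$ on $X$. This is the Calder\'on--Mityagin theorem \cite[Chapter 3, Theorem 2.2]{BS}.

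\begin{Definition}[see \cite{Cal}]
For $0<\theta<1$, the Calder\'on--Lozanovskii space $X^\theta Y^{1-\theta}$ consists of the measurable functions $h$ for which the norm
\[
\|h\|_{X^\theta Y^{1-\theta}}=\inf\bigl\{\|F\|_X^\theta\|G\|_Y^{1-\theta}:\ 0\leq F\in X,\ 0\leq G\in Y,\ |h|\leq F^\theta G^{1-\theta}\text{ a.e.}\bigr\}
\]
is finite.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{MT}]
Put $\theta=j/k$. Let $\xi$ be a unit vector, and suppose that $u\in Y$ and $\partial_\xi^k u\in X$. The function $w(x)=e^{-|x|}$ belongs to $L^1\cap L^\infty\subset X\cap Y$. Apply Theorem \ref{crux} with $\omega=\varepsilon w$. Since $T$ is a contraction of $X$ and of $Y$, estimate \eqref{pointwise} and the definition of $Z$ yield
\[
\|\partial_\xi^j u\|_Z\leq2C_k\bigl(\|\partial_\xi^k u\|_X+\varepsilon\|w\|_X\bigr)^\theta\bigl(\|u\|_Y+\varepsilon\|w\|_Y\bigr)^{1-\theta}.
\]
Letting $\varepsilon\to0$, we get
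\begin{equation}\label{directional}
\|\partial_\xi^j u\|_Z\leq2C_k\|\partial_\xi^k u\|_X^\theta\|u\|_Y^{1-\theta}.
\end{equation}
For $\xi=e_i$ this is \eqref{pure}, with $C_a=2C_k$.

Mixed derivatives are handled by the usual polarization. The operators
\[
\partial_\xi^j=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,\xi^\alpha\partial^\alpha,\qquad|\xi|=1,
\]
span the same space as the $\partial^\alpha$ with $|\alpha|=j$. Indeed, a linear functional that annihilates them defines a homogeneous polynomial in $\xi$ vanishing on the sphere, and so it is zero. Thus each such $\partial^\alpha$ is a finite linear combination of operators $\partial_\xi^j$, with directions and coefficients depending only on $n$ and $\alpha$. Since $|\partial_\xi^k u|\leq k!\,|\nabla^k u|$, inequality \eqref{full} follows from \eqref{directional} and the triangle inequality in $Z$.
\end{proof}

\section{Application to sparse domination}\label{sparsesection}

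Nothing in this section is needed for Theorem \ref{MT}. With some extra care one can take $\omega=0$ and average over sets of positive measure, as is done in \cite{LRS25}. For a countable family $\mathcal P$ of sets of finite positive measure, write $T_{\mathcal P}\varphi=\sum_{P\in\mathcal P}\bigl(\fint_P\varphi\bigr)\chi_P$.

\begin{Theorem}\label{sparse}
Let $1\leq j<k$, let $u\in W^{k,1}_{\loc}\cap(L^1+L^\infty)(\er^n)$ and let $|\xi|=1$. There is a countable family $\mathcal P$ of pairwise disjoint sets of finite positive measure such that
\begin{equation}\label{sparseest}
|\partial_\xi^j u|\leq8C_k\bigl(T_{\mathcal P}|\partial_\xi^k u|\bigr)^{\frac jk}\bigl(T_{\mathcal P}|u|\bigr)^{1-\frac jk}
\end{equation}
almost everywhere, and everywhere if $u\in\mathcal C^k(\er^n)$.
\end{Theorem}

For $u\in\mathcal C_c^k$ and families of overlap at most $5$, such an estimate was proved in \cite[Theorem 1.2]{LRS25} when $k=2$ and in \cite[Theorem 2.1]{HSS} when $k=j+1$. Theorem \ref{sparse} solves \cite[Problem 2]{HSS}, which asks for general $j<k$. It also answers the question about compact support that closes the arXiv version of \cite{LRS25}.

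\begin{proof}
We keep the notation of the proof of Theorem \ref{crux}, now with $\omega=0$. Fix $y$ and put $v=u(\cdot,y)$, so that $f=|v^{(k)}|$ and $g=|v|$ on this line. Let $J=\max_{0\leq m<k}|v^{(m)}|$, and let $(b,c)$ be a component of the open set $\{J>0\}$. For $a\in(b,c)$ define $\rho(a)$ by \eqref{rule}, with $\inf\emptyset=\infty$. It has three properties.
\begin{itemize}
\item[(a)] \emph{$\rho$ is bounded away from zero on compact subsets of $(b,c)$.} Indeed, if $r\leq1$ and $D(a,r)>0$, then Lemma \ref{local} gives $J(a)\leq2C_k\int_a^{a+r}f$. The integral tends to $0$ with $r$, locally uniformly in $a$.
\item[(b)] \emph{If $c<\infty$, then $a+\rho(a)<c$.} Indeed, $J(c)=0$, so Taylor's formula at $c$ gives $0<\int_a^c g\leq\frac{(c-a)^k}{k!}\int_a^c f$. Hence $D(a,c-a)>0$.
\item[(c)] \emph{If $\rho(a)=\infty$, then $v$ is constant on $(a,\infty)$.} Indeed, $r^k\int_a^{a+r}f=O(r)$ forces $f=0$ a.e. on this half-line, and a polynomial in $(L^1+L^\infty)(a,\infty)$ is constant.
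\end{itemize}
Fix an enumeration of $\mathbb Q$. Run the recursion of Lemma \ref{partition} in both directions from the first rational in $(b,c)$, stopping in a direction if a step is infinite. By (a)--(c) and their mirror images, we get disjoint subintervals of $(b,c)$ that satisfy \eqref{balance} with both sides positive. They cover $(b,c)$, except possibly for half-lines on which $v$ is constant. Doing this in every component, we cover $\{v^{(j)}\neq0\}$.

The construction is measurable in $y$. The function $J$ is Borel in $(t,y)$, because $v^{(m)}(t)=\lim_{l\to\infty}\fint_t^{t+1/l}\partial_1^m u(s,y)\,ds$. Rationals $q\leq q'$ lie in one component exactly when $\inf_{\mathbb Q\cap[q,q']}J>0$, which is a Borel condition on $y$. So the set of $y$ for which a given rational is a starting point is Borel. Our segments therefore form countably many disjoint sets $\{(t,y):y\in B,\ t\in I(y)\}$, where $B$ and the endpoints of $I(y)$ are Borel.

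Split each $B$ into countably many bounded Borel pieces on which each of $\fint_{I(y)}f$ and $\fint_{I(y)}g$ varies by a factor of at most $2$. By \eqref{balance}, $|I(y)|$ is bounded on each piece, so the union $P$ of the segments over a piece has finite measure. Let $\mathcal P$ consist of those $P$ that are not null. By Fubini's theorem, the means of $f$ and $g$ over a segment of $P$ are at most twice their means over $P$. The last display in the proof of Theorem \ref{crux} now gives \eqref{sparseest}, with the constant $4C_k$, outside a null set $N$.

Finally, let $u\in\mathcal C^k$ and $h=|\partial_1^j u|$. If $x\in N$ and $h(x)>0$, then the open set $\{h>h(x)/2\}$ contains a point outside $N$. That point belongs to some $P\in\mathcal P$, and we move $x$ to this $P$. These moves change no averages, and afterwards \eqref{sparseest} holds everywhere.
\end{proof}

\section{Summary and comments}\label{comments}

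\begin{Remark}
The spaces $X$ and $Y$ enter the proof only through the two facts recalled at the start of Section \ref{GNsection}. The parameter $\varepsilon$ is removed in an inequality between numbers, so no limit is taken in any function space. In particular, the Fatou property of $Z$ and the reiteration formulas for Calder\'on--Lozanovskii spaces, both used in \cite{LRS25}, are not needed. The inequalities for Lorentz and Orlicz spaces follow from Theorem \ref{MT} by identifying $Z$, as in \cite[Section 4]{LRS25}.
\end{Remark}

\begin{Remark}
The orders $j,k$ are fixed in Theorem \ref{MT}, and the dependence of $C_b$ on them cannot be dropped. For $n=2$, $X=Y=L^\infty$ and $u=\sin(x_1+x_2)$ we have $\|\nabla^m u\|_\infty=m+1$. Hence $C_b\geq(j+1)(k+1)^{-j/k}$, which is unbounded along $k=j^2$.
\end{Remark}

\end{document}
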